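\documentclass[12pt,oneside]{amsart}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\mcg}{\operatorname{MCG}}
\newcommand{\cd}{\operatorname{cd}}

\title{The universality of the curve graph for hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a surface of complexity at least two. We prove that every hyperbolic group whose boundary has dimension at most the homotopy dimension of the curve complex of $S$ embeds quasi-isometrically in the curve graph, and as a stable subset of the mapping class group. In genus zero and one, and for the closed surface of genus two, this determines exactly which torsion-free hyperbolic groups occur as stable subsets.
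\end{abstract}

\maketitle

\section{Introduction}

Let $S=S_{g,n}$ be a connected, orientable surface with genus $g$ and $n$ punctures. The mapping class group $\mcg(S)$ acts on the curve graph $\C(S)$, which is Gromov hyperbolic \cite{MM1}. A \emph{stable embedding} of a metric space in $\mcg(S)$ is a quasi-isometric embedding whose composition with the orbit map to $\C(S)$ is again a quasi-isometric embedding. The images of these maps are the stable subsets of Durham and Taylor \cite{DT,Beh,CH,ABD}. The subgroups whose inclusions are stable embeddings are the convex cocompact subgroups of Farb and Mosher \cite{FM,KL,Ham}. The coarse part of the problem of identifying convex cocompact subgroups is therefore to decide which hyperbolic groups stably embed in a given mapping class group.

Cordes and Hume solved the corresponding problem for right-angled Artin groups, where all stable subsets are quasi-trees \cite{CH}. For mapping class groups they found one obstruction: by work of Bestvina and Bromberg \cite{BB}, the dimension of a stable subset is at most linear in the complexity of $S$. In the other direction, Leininger and Schleimer, prompted by a question of Kent, showed that each real hyperbolic space $\mathbb{H}^N$ stably embeds in some mapping class group \cite{LS}. More recently, Chaika and Hensel constructed paths of uniformly thick laminations on surfaces of large genus \cite{ChH}.

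By the Bonk--Schramm theorem \cite{BS}, the result of Leininger and Schleimer gives every hyperbolic group $\Gamma$ a stable embedding in \emph{some} mapping class group. However, a group that embeds in $\mathbb{H}^N$ has a boundary of conformal dimension at most $N-1$, and Bourdon found hyperbolic groups with one-dimensional boundary and arbitrarily large conformal dimension \cite{Bou}. No result about real hyperbolic spaces can place all of these groups in a single curve graph. It is natural to suspect that conformal dimension is a second obstruction, as it is for embeddings in a hyperbolic group.

We show that it is not. Harer \cite{Har} proved that the curve complex is homotopy equivalent to a wedge of spheres of dimension
\[
h(S)=\begin{cases} n-4 & \text{if } g=0,\\ 2g-2 & \text{if } n=0,\\ 2g-3+n & \text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:main}
Suppose $3g-3+n\geq 2$. Every hyperbolic group $\Gamma$ with $\dim\partial\Gamma\leq h(S)$ stably embeds in $\mcg(S)$. In particular, $\Gamma$ quasi-isometrically embeds in $\C(S)$.
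\end{theorem}

For example, the curve graph of the five-punctured sphere contains a quasi-isometric copy of every hyperbolic group of cohomological dimension two. Our embeddings are not equivariant, and we make no claim about subgroups.

The idea behind the proof comes from Russell and Vokes' theorem that the separating curve graph of $S_{g,1}$ is thick \cite{RV}, which adapts an argument of Brock and Masur \cite{BrM}. They cover their space by unions of product regions and connect the pieces into chains using a trick of Putman \cite{Put}. They then observe that a mapping class preserving two neighboring pieces carries one point where the pieces meet to infinitely many others. We use this observation to \emph{count}: if there are many such mapping classes, then one chain of product regions yields many chains that rarely meet. The curve complex records our chains, and Harer's theorem gives a higher dimensional form of Putman's trick. In place of the point pushes of \cite{RV}, we use Dehn twists and mapping classes of subsurfaces.

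To overcome conformal dimension, we need more than polynomially many chains of a given length. Twisting up to $m$ times only produces $m$ positions at a cost of $m$, and repeating this naively multiplies both numbers. The main step of the paper is to perform each twist while the chain is already spread out, by induction, in the complement of the twisting curve. Those parts of the chain then need no further work. As a result, the cost $m$ is paid only once, while the numbers of positions still multiply. We then build the embedding one scale at a time, in the spirit of \cite{BDS}, and use the Lov\'asz local lemma to keep different parts of $\partial\Gamma$ apart, as is done for doubling metrics in \cite{GKL}.

Comparing Theorem~\ref{thm:main} with the cohomological dimension of $\mcg(S)$ solves the problem completely in low genus. In higher genus, a gap of a factor less than two remains.

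\begin{theorem}\label{thm:classification}
Suppose $3g-3+n\geq 2$, and let $\Gamma$ be a torsion-free hyperbolic group.
\begin{enumerate}
\item If $g=0$, then $\Gamma$ stably embeds in $\mcg(S)$ if and only if $\cd\Gamma\leq n-3$.
\item If $g=1$, then $\Gamma$ stably embeds in $\mcg(S)$ if and only if $\cd\Gamma\leq n$.
\item If $(g,n)=(2,0)$, then $\Gamma$ stably embeds in $\mcg(S)$ if and only if $\cd\Gamma\leq 3$.
\item In the other cases, $\cd\Gamma\leq 2g-2+n$ is sufficient and $\cd\Gamma\leq 4g-4+n$ is necessary. When $n=0$, these bounds improve to $2g-1$ and $4g-5$.
\end{enumerate}
\end{theorem}

Our argument applies to more than groups. The boundaries of the maximal stable subsets, with their visual metrics, form the strata of the metric Morse boundary of \cite{CH}. For punctured spheres we can say exactly which spaces they contain.

\begin{corollary}\label{cor:boundary}
If $3g-3+n\geq 2$, then the strata of the Morse boundary of $\mcg(S)$ have unbounded conformal dimension. If also $g=0$, then a compact metric space embeds quasisymmetrically in a stratum if and only if it is doubling and has capacity dimension at most $n-4$.
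\end{corollary}

Section~\ref{sec:prelim} collects background and two extension lemmas. In Section~\ref{sec:push}, we show how to make definite progress in the curve graph. Section~\ref{sec:diffusion} contains the counting argument, and Section~\ref{sec:embedding} uses it to construct the embeddings.

\section{Preliminaries}\label{sec:prelim}

The \emph{complexity} of $S$ is $\xi(S)=3g-3+n$. When we discuss the mapping class group of a subsurface, we treat its boundary components as punctures. Note that $h(S_{0,3})=-1$, that $h(S)=0$ if $\xi(S)=1$, and that $1\leq h(S)\leq \xi(S)-1$ if $\xi(S)\geq2$. We need two connectivity theorems.

\begin{theorem}[{\cite{Har}; \cite{Kla,Gab}}]\label{thm:connected}
If $\xi(S)\geq2$, then the curve complex of $S$ is $(h(S)-1)$-connected, and the Gromov boundary $\partial\C(S)$ is $(\xi(S)-2)$-connected.
\end{theorem}

For $\xi(S)\geq1$, fix a torsion-free, finite index, normal subgroup $G$ of $\mcg(S)$, and a contractible simplicial complex $X=X_S$ on which $G$ acts freely and cocompactly \cite{Har,Iva}. We write $d$ for the path metric on $X$ and $X^{(k)}$ for the $k$-skeleton. For a curve $\gamma$, let $\tau_\gamma\in G$ be the Dehn twist about $\gamma$ raised to the power $[\mcg(S):G]$.

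Assign equivariantly to each $x\in X$ a marking $\mu(x)$, using only finitely many markings on each simplex, and a base curve $\pi(x)$ of $\mu(x)$. We write $d_S$ for distance in $\C(S)$, with $x$ standing for $\pi(x)$. For a proper subsurface $Y$, which may be an annulus, $d_Y$ is the distance between subsurface projections, with $x$ standing for $\mu(x)$. We write $d_\gamma$ when $Y$ is the annulus about $\gamma$. The following facts, for $\xi(S)\geq2$, are from \cite{MM2}; see also \cite[Section~2]{BeMi} for (P3).

\begin{itemize}
\item[(P1)] We have $d_Y(x,y)\leq Cd(x,y)+C$ for all $Y$, including $Y=S$. Conversely, for each $N$ there is $M$ so that $d(x,y)\geq M$ implies $d_Y(x,y)>N$ for some $Y$, possibly $S$.
\item[(P2)] (Bounded geodesic image.) There is $B$ with the following property. Let $c$ be a boundary curve of a proper subsurface $Y$, and let $v,w$ be curves or points of $X$. If some geodesic from $v$ to $w$ in $\C(S)$ stays at distance at least $2$ from $c$, then $d_Y(v,w)\leq B$.
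\item[(P3)] Fix a number $I$. The \emph{product region} $P(\sigma)$ of a multicurve $\sigma$ is the set of $x\in X$ so that each curve of $\sigma$ meets $\mu(x)$ at most $I$ times. If non-empty, it is quasi-isometric to $\mathbb{R}^{|\sigma|}\times\prod_Y X_Y$, where $Y$ ranges over the components of $S\setminus\sigma$ other than pairs of pants. If $x\in P(\sigma)$ and $\gamma\in\sigma$, then $d_S(x,\gamma)$ and $d(x,\tau_\gamma x)$ are bounded.
\item[(P4)] If $x\in P(\sigma)$, $\gamma\in\sigma$ and $\omega=\prod_{\alpha\in\sigma}\tau_\alpha^{n_\alpha}$, then $d_\gamma(\omega x,\tau_\gamma^{n_\gamma}x)\leq C$. Also $d_\gamma(\tau_\gamma^ix,\tau_\gamma^jx)\geq|i-j|-C$ for all $i,j$.
\end{itemize}

Durham, Minsky and Sisto proved that $\mcg(S)$ has a coarsely equivariant, bounded bicombing by hierarchy paths. After transferring their paths to $X$ and rescaling the parameter, their theorem reads as follows.

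\begin{theorem}[\cite{DMS}]\label{thm:combing}
There are a constant $b$ and a $G$-equivariant choice of points $[x,y]_u\in X$, for $x,y\in X$ and $u\in[0,1]$, so that $[x,y]_0=x$, $[x,y]_1=y$, and
\[
d\bigl([x,y]_u,[x',y']_{u'}\bigr)\leq b\bigl(d(x,x')+d(y,y')+|u-u'|\,d(x,y)+1\bigr).
\]
If $\xi(S)\geq2$, then $\pi([x,y]_u)$ is within distance $b$ of a geodesic from $\pi(x)$ to $\pi(y)$.
\end{theorem}

A \emph{model space} is a finite product $P$ of complexes $X_Y$ and copies of $\mathbb{R}$. It has the product cell structure, the $\ell^1$ metric, the product bicombing, and a free cocompact action of the product group. All other complexes we use have path metrics and are built from finitely many shapes of convex cells.

Our constructions depend on large parameters $\ell$, $\lambda$, $m$ and on random choices from finite probability spaces. A \emph{constant} is a number that depends on none of these, and $C$ denotes a constant that may change from line to line. In each lemma, the constants in the conclusion depend only on the constants in the hypotheses, the model space, and the shapes of the cells.

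\begin{definition}[Speed, reach and concentration]
A map $f\colon K\to P$, not necessarily continuous, has \emph{speed} $\ell$ if $d(f(x),f(y))\leq C(\ell\, d(x,y)+1)$ for all $x,y$. It has \emph{reach} $\ell$ about $p$ if its image is within $C\ell$ of $p$. For a random map, we require these bounds for every outcome. A random map has \emph{concentration} $\eta$ on a subset of $K$ if
\[
\Pr\bigl[d(f(x),p)\leq1\bigr]\leq C\eta
\]
for every $x$ in that subset and every $p\in P$.
\end{definition}

It is enough to check speed on each closed cell, and for points at distance at most $1/(C\ell)$. Since $P$ has bounded geometry, the radius $1$ in the definition of concentration can be replaced by any constant. All three notions are preserved by bounded perturbations and by quasi-isometries of the target.

For a convex cell $e$, let $\varrho$ be the radial projection from the barycenter to $\partial e$. The \emph{collar} of $e$ is the union of the outer thirds of the radii.

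\begin{lemma}[Coning]\label{lem:cone}
If $f\colon\partial e\to P$ has speed $\ell$ and reach $\ell$ about $p$, then it has an extension $F\colon e\to P$ with speed and reach $\ell$ that equals $f\circ\varrho$ on the collar. If $P=X$, then $\sup d_S(F,p)\leq\sup d_S(f,p)+b$.
\end{lemma}

\begin{proof}
Send the inner third of the radius ending at $w\in\partial e$ to $p$, the middle third along $[p,f(w)]_u$, and the outer third to $f(w)$. The estimates follow from Theorem~\ref{thm:combing}.
\end{proof}

\begin{lemma}[Straightening]\label{lem:straight}
If $\dim K\leq k$ and $f\colon K\to P$ has speed $\ell\geq1$, then $f$ is within distance $C$ of a $C\ell$-Lipschitz map $K\to P^{(k)}$. If $f$ is equivariant for a free action on $K$, then the new map can be chosen equivariant.
\end{lemma}

\begin{proof}
Subdivide $K$ barycentrically, and then edgewise, into ordered simplices of size about $1/\ell$ and of finitely many similarity types. Send each vertex $v$ to a vertex of $P$ nearest to $f(v)$. The vertices of each simplex go to a tuple of bounded diameter, and there are finitely many such tuples up to the group action. As $P$ is contractible, we can choose, by induction on $j$, one Lipschitz $j$-simplex in $P^{(j)}$ for each orbit of $(j+1)$-tuples, compatibly with faces. Use these simplices to extend the map.
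\end{proof}

\section{Progress in the curve graph}\label{sec:push}

In this section, $\xi(S)\geq2$ and $k=h(S)$. We first use Gabai's theorem to move all of $X^{(k)}$ a prescribed distance in the curve graph. Two such moves might cancel each other, but we will see that they cannot if they are separated by a long excursion near a product region.

\begin{lemma}\label{lem:Q}
There is a constant $a_0$ so that, for every $L\geq0$, there is an equivariant Lipschitz map $Q\colon X^{(k)}\to X^{(k)}$ with $|d_S(x,Q(x))-L|\leq a_0$ for all $x$.
\end{lemma}

\begin{proof}
The action on $X$ is free and $\partial\C(S)$ is $(k-1)$-connected. We can therefore build a continuous equivariant map $\zeta\colon X^{(k)}\to\partial\C(S)$ one orbit of simplices at a time. For each $x$, choose equivariantly a point $q(x)\in X$ so that $\pi(q(x))$ is uniformly close to the point at distance $L$ along a $(1,C)$-quasi-geodesic ray from $\pi(x)$ to $\zeta(x)$. By hyperbolicity and the continuity of $\zeta$, each $x$ has a neighborhood whose image under $q$ has $d_S$-diameter at most some $a_1$ that is independent of $L$.

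By cocompactness, there is an invariant subdivision of $X^{(k)}$ each of whose simplices lies in such a neighborhood. Give these simplices unit size. Keep the values of $q$ at the vertices, and extend equivariantly by Lemma~\ref{lem:cone}, coning each simplex to the image of one of its vertices. Taking $\ell$ large in terms of $L$, the resulting map has speed $\ell$ with constants independent of $L$, and it is within $d_S$-distance $C$ of $q$. Now apply Lemma~\ref{lem:straight}.
\end{proof}

Call a number $a\geq\max\{2,a_0\}$ \emph{admissible} if geodesic triangles in $\C(S)$ are $a$-slim and $d(x,y)\leq1$ implies $d_S(x,y)\leq a$. Given an admissible $a$, we fix the map $Q$ of Lemma~\ref{lem:Q} with $L=50a$. Since $Q$ is equivariant, it moves points a bounded distance in $X$. By (P1), there is $R$ with $d_Y(y,Q(y))\leq R$ for all $y$ and $Y$.

\begin{definition}[Itinerary]
An \emph{$(a,M)$-itinerary} is a sequence $x_0,y_0,x_1,y_1,\dots$ in $X$, either infinite or ending at some $x_T$, so that $y_j\in X^{(k)}$ and
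\[
d_S(x_j,y_j)\leq a,\qquad d(x_j,y_j)\geq M,\qquad x_{j+1}=Q(y_j).
\]
\end{definition}

The next lemma is a version of the familiar local-to-global argument for large subsurface projections; compare \cite{CLM}. Its second part says that the end of an itinerary remembers each earlier step.

\begin{lemma}\label{lem:itinerary}
For each admissible $a$ there is $M$ so that every $(a,M)$-itinerary has the following properties.
\begin{enumerate}
\item If $i<l$, then $d_S(x_i,x_l)\geq40a(l-i)$.
\item Let $c$ be a boundary curve of a proper subsurface $Y$. Suppose that $d_S(c,x_j)\leq2a$, or that $j\geq1$ and $d_S(c,x_{j-1})\leq60a$. Then $d_Y(y_j,x_l)\leq R+3B$ for all $l>j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (P1), we can choose $M$ so that for each $j$ some subsurface $Y_j$ has $d_{Y_j}(x_j,y_j)>\max\{a,2R+5B\}$. This subsurface is proper. Let $c_j$ be one of its boundary curves. By (P2), $c_j$ is within $2a$ of both $x_j$ and $y_j$. If the itinerary ends at $x_T$, put $c_T=\pi(x_T)$. Then $45a\leq d_S(c_j,c_{j+1})\leq55a$.

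A geodesic from $c_{j-1}$ to $y_{j-1}$ stays far from $c_j$, so $d_{Y_j}(c_{j-1},x_j)\leq B+R$. Likewise $d_{Y_j}(y_j,c_{j+1})\leq R+B$. Hence $d_{Y_j}(c_{j-1},c_{j+1})>3B$. We claim that
\begin{equation}\label{eq:chain}
d_S(c_i,c_l)\geq d_S(c_i,c_j)+d_S(c_j,c_l)-2\qquad\text{whenever } i<j<l.
\end{equation}
We induct on $l-i$. By induction, or trivially if $i=j-1$, we have $d_S(c_i,c_j)\geq d_S(c_i,c_{j-1})+45a-2$. A geodesic from $c_i$ to $c_{j-1}$ therefore stays far from $c_j$, and $d_{Y_j}(c_i,c_{j-1})\leq B$. Symmetrically, $d_{Y_j}(c_{j+1},c_l)\leq B$. Thus $d_{Y_j}(c_i,c_l)>B$, and a geodesic from $c_i$ to $c_l$ passes within $1$ of $c_j$. This proves \eqref{eq:chain}. It follows that $d_S(c_i,c_l)\geq44a(l-i)$, which gives (1).

For (2), let $w$ be a vertex of a geodesic from $c_{j+1}$ to $c_l$. For $i\leq j$, inequality \eqref{eq:chain} gives $d_S(c_i,w)\geq d_S(c_i,c_{j+1})-2$. Taking $i=j$ in the first case and $i=j-1$ in the second, we find $d_S(c,w)\geq25a$. So (P2) applies to this geodesic, and to the geodesics from $x_{j+1}$ to $c_{j+1}$ and from $c_l$ to $x_l$, which have length at most $2a$. Adding $d_Y(y_j,x_{j+1})\leq R$ finishes the proof.
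\end{proof}

\section{Diffusion along chains of product regions}\label{sec:diffusion}

We now show that a complex of dimension $h(S)$ in $X$ can be moved to a very large number of different positions while being stretched comparatively little.

\begin{definition}[Diffusive model space]
A model space $P$ is \emph{$k$-diffusive} if, for every $\beta>0$ and $\ell\geq1$, there is a random equivariant map $\Phi\colon P\to P$ that has speed $\ell$, moves points at most $C\ell$, and has concentration $\ell^{-\beta}$ on $P^{(k)}$. The constants may depend on $\beta$. When $P=X_S$ with $\xi(S)\geq2$, we also require $d_S(x,\Phi(x))\leq C$ for all $x$.
\end{definition}

For such a map $\Phi$ and $u\in[0,1]$, write $\Phi^u(y)=[y,\Phi(y)]_u$. This is again equivariant and of speed $\ell$. We often need to know that applying $\Phi^u$ does not undo earlier randomness.

\begin{lemma}\label{lem:count}
Let $\Phi\colon P^{(k)}\to P$ be an equivariant map of speed $\ell\geq 1$. If $y$ is a random point of $P^{(k)}$ with concentration $\eta$, then $\Phi(y)$ has concentration $\ell^k\eta$.
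\end{lemma}

\begin{proof}
There are finitely many orbits of cells in $P^{(k)}$, and the image of each cell is covered by $C\ell^k$ unit balls. Since the action is proper, at most $C\ell^k$ translates of this image meet a given unit ball. So the preimage of a unit ball lies in at most $C\ell^k$ cells.
\end{proof}

\begin{lemma}[Random extension]\label{lem:extend}
Let $j\leq k$, let $P$ be $j$-diffusive, and let $e$ be a convex cell of dimension $j$. Suppose the random map $f\colon\partial e\to P$ has speed $\ell^A$, reach $\ell^A$ about $p$, and concentration $\ell^{-\beta}$, where $A\geq 0$. Then $f$ has a random extension to $e$ with speed $\ell^{A+1}$, reach $\ell^{A+1}$ about $p$, and concentration $\ell^{k-\beta}$. The extension depends only on $f$, $p$, and one further independent random choice. If $P=X_S$ with $\xi(S)\geq2$ and $d_S(f,p)$ is bounded by a constant, then the same is true of the extension.
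\end{lemma}

\begin{proof}
Let $\Phi$ be as in the definition, independent of $f$. If $j=0$, apply $\Phi$ to a vertex nearest to $p$. Otherwise, cone off $f$ by Lemma~\ref{lem:cone} and straighten the result to a $C\ell^A$-Lipschitz map $F\colon e\to P^{(j)}$. Let $\chi\colon e\to[0,1]$ be a Lipschitz function that is $0$ on $\partial e$ and $1$ off the collar. On the interior of $e$, define the extension to be
\[
x\mapsto\Phi^{\chi(x)}(F(x)).
\]
On $\partial e$ this formula is within a constant of $f$. The bounds on speed, reach and $d_S$ follow from Theorem~\ref{thm:combing}.

If $x$ is not in the collar, its image is $\Phi(F(x))$, and conditioning on $f$ gives concentration $\ell^{-\beta}$. If $x$ is in the collar, then $F(x)$ is within a constant of $f(\varrho(x))$, so it has concentration $\ell^{-\beta}$. Condition on $\Phi$ and apply Lemma~\ref{lem:count}.
\end{proof}

We will apply Lemma~\ref{lem:extend} \emph{cell by cell}, that is, by induction on the skeleta of a complex of dimension at most $k$. The result has speed and reach $\ell^{k+1}$ and concentration $\ell^{k^2-\beta}$ on each cell. We are free to replace $\ell$ by $\ell^{1/(k+1)}$ and to increase $\beta$. Thus, for any prescribed $\beta'$, this process gives speed and reach $\ell$ and concentration $\ell^{-\beta'}$.

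The next lemma provides the inductive input. Each curve of a multicurve costs at most one dimension.

\begin{lemma}\label{lem:product}
Suppose $X_Y$ is $h(Y)$-diffusive whenever $1\leq\xi(Y)<\xi(S)$. If $\sigma$ is a multicurve with $1\leq|\sigma|\leq h(S)$, then the model space $\mathbb{R}^{|\sigma|}\times\prod_YX_Y$ of $P(\sigma)$ is $(h(S)-|\sigma|)$-diffusive.
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{eq:h}
\sum_Y\bigl(h(Y)+1\bigr)\geq h(S)+1-|\sigma|,
\end{equation}
where $Y$ runs over the components of $S\setminus\sigma$. Pairs of pants contribute nothing to the sum. The number $h(Y)+1$ is $|\chi(Y)|-1$ if $Y$ is planar, $|\chi(Y)|+1$ if $Y$ is closed, and $|\chi(Y)|$ otherwise. So we must show that the number of planar components is at most $|\sigma|+1$ if $S$ is planar, at most $|\sigma|$ if $S$ has genus, and less than $|\sigma|$ if $S$ is closed. There are at most $|\sigma|+1$ components. If there are exactly that many, then the dual graph is a tree, and the genus of $S$ lies in the components. If $S$ is closed, then each planar component has at least three boundary curves, so there are at most $2|\sigma|/3$ of them. This proves \eqref{eq:h}.

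Now take the product of the identity on $\mathbb{R}^{|\sigma|}$ with the random maps of the factors $X_Y$. By \eqref{eq:h}, a product cell of dimension at most $h(S)-|\sigma|$ has some factor of dimension at most $h(Y)$ in $X_Y$. That coordinate alone gives the required concentration.
\end{proof}

\begin{theorem}\label{thm:diffusive}
If $\xi(S)\geq1$, then $X_S$ is $h(S)$-diffusive.
\end{theorem}

\begin{proof}
We induct on $\xi(S)$, and write $k=h(S)$. It suffices to define $\Phi$ on $X^{(k)}$, since Lemma~\ref{lem:cone} then extends it equivariantly to $X$. We may also assume that $\ell$ is large, as the identity works for bounded $\ell$.

If $\xi(S)=1$, then $k=0$ and $G$ contains a free group of rank two. Choose a positive word $w$ of length $\lceil\ell\rceil$ in its generators uniformly at random. For each orbit representative $v$ of the vertices, and each $\phi\in G$, put $\Phi(\phi v)=\phi wv$. This has concentration $2^{-\ell}$.

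Now let $\xi(S)\geq2$. Fix $\beta$ and set
\[
T=\lceil2\beta\rceil+2,\qquad m=\lceil\ell^{1/2}\rceil,\qquad\lambda=\ell^{1/(2T)},\qquad\beta'=2T(\beta+k).
\]
We will perform $T$ rounds of twisting, each of size about $m$.

The curve complex is $(k-1)$-connected, so it receives an equivariant map from $X^{(k)}$. (For $k=1$, this amounts to joining a base curve to its images under a set of generators, as in Putman's trick.) Make the map simplicial on an invariant subdivision $K$ of $X^{(k)}$. Each vertex $v$ of $K$ then has a curve $\gamma_v$, and the curves of adjacent vertices are disjoint or equal. By cocompactness, we can choose $I$ in (P3) so that the closed star of $v$ lies in $P(\gamma_v)$.

Let $t_v$ be the barycentric coordinates of $K$, and let $\epsilon=1/(8k+8)$. At each point, some $t_v$ is at least $8\epsilon$. Define
\[
W_v=\{x:\epsilon\leq t_v(x)\leq4\epsilon\},\qquad W=\bigcup_vW_v,\qquad W^\circ=\bigcup_v\{x:2\epsilon\leq t_v(x)\leq3\epsilon\}.
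\]
The twisting about $\gamma_v$ will be switched on inside $W_v$. We first spread this set out within the product region of $\gamma_v$.

\begin{claim}\label{claim:Psi}
There is a random equivariant $C\lambda$-Lipschitz map $\Psi\colon X^{(k)}\to X^{(k)}$ so that
\begin{enumerate}
\item $d(x,\Psi(x))\leq C\lambda$ and $d_S(x,\Psi(x))\leq C$ for all $x$;
\item $\Psi(W_v)$ is within a constant of $P(\gamma_v)$ for each $v$;
\item $\Psi$ has concentration $\lambda^{-\beta'}$ on $W$.
\end{enumerate}
\end{claim}

\begin{proof}
Cut $K$ into convex cells along the level sets $\{t_v=\epsilon\}$, and let $H$ be the union of these level sets. For a cell $e$ of $H$, let $V(e)$ be the set of vertices $v$ with $t_v=\epsilon$ on all of $e$, and let $\sigma(e)=\{\gamma_v:v\in V(e)\}$. Since $(k+1)\epsilon<1$, we have
\[
\dim e\leq k-|V(e)|\leq k-|\sigma(e)|.
\]
Moreover $e\subseteq P(\sigma(e))$, and $P(\sigma(e'))\subseteq P(\sigma(e))$ for each face $e'$ of $e$.

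By Lemma~\ref{lem:product}, $P(\sigma(e))$ is quasi-isometric to a $(\dim e)$-diffusive model space. We can therefore apply Lemma~\ref{lem:extend} cell by cell, to one cell $e$ in each orbit, inside $P(\sigma(e))$ and with base point in $e$. This gives a random equivariant map $\Psi_0\colon H\to X$ with $\Psi_0(e)\subseteq P(\sigma(e))$. It has speed $\lambda$ and concentration $\lambda^{-\beta'}$, and it satisfies (1) by the bound on reach and by (P3). Extend $\Psi_0$ to $K$ by fixing the remaining vertices and coning off the remaining cells. Property (1) still holds.

To thicken $H$ to $W$, put $\psi(t)=\max\{0,t-4\epsilon\}$ and define $\kappa\colon K\to K$ by
\[
t_v(\kappa(x))=\min\{t_v(x),\epsilon\}+\psi(t_v(x))\,\frac{1-\sum_w\min\{t_w(x),\epsilon\}}{\sum_w\psi(t_w(x))}.
\]
The denominator is at least $4\epsilon$, so $\kappa$ is Lipschitz. It is equivariant, preserves each simplex, and sends $W_v$ into $\{t_v=\epsilon\}$. Let $\Psi$ be the straightening of $\Psi_0\circ\kappa$.
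\end{proof}

Let $\theta_v$ be the function of $t_v$ that is $0$ for $t_v\leq2\epsilon$, is $1$ for $t_v\geq3\epsilon$, and is linear in between. Choose $N$ uniformly from $\{m+1,\dots,2m\}$, independently of $\Psi$, and put
\[
\omega(x)=\prod_v\tau_{\gamma_v}^{\lfloor N\theta_v(x)\rfloor}.
\]
The non-trivial factors commute, and they fix each $\gamma_v$ with $t_v(x)>0$. By (P3) and Claim~\ref{claim:Psi}(1), there is an admissible constant $a$ so that $d_S(x,\omega(x)\Psi(x))\leq a$, and so that $d_S(x,\gamma_v)\leq a$ whenever $t_v(x)>0$. Take $Q$ and $M$ for this $a$. One round of our construction is the random equivariant map
\[
\Theta\colon X^{(k)}\to X^{(k)},\qquad\Theta(x)=Q\bigl(\omega(x)\Psi(x)\bigr).
\]

\begin{claim}\label{claim:Theta}
The map $\Theta$ has speed $m$ and is locally $C\lambda$-Lipschitz off $W^\circ$. It moves points at most $Cm$ in $X$ and at most $C$ in $\C(S)$. It has concentration $\lambda^{-\beta'}$ on $W$.
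\end{claim}

\begin{proof}
Off $W^\circ$, the element $\omega(x)$ is locally constant, which gives the Lipschitz bound. Suppose that $d(x,x')\leq1/(Cm)$ with $C$ large. Then the twists occurring in $\omega(x)$ and $\omega(x')$ all commute. Their exponents differ by at most one, and differ only for vertices $v$ with $x\in W_v$. By Claim~\ref{claim:Psi}(2), each of these twists moves $\Psi(x)$ a bounded distance. As $\lambda\leq m$, it follows that $d(\Theta(x),\Theta(x'))\leq C$.

The bounds on displacement follow from $d(x,\omega(x)x)\leq Cm$, Claim~\ref{claim:Psi}(1), and the choice of $a$. For the concentration, condition on $N$ and recall that $Q$ moves points a bounded distance.
\end{proof}

The large cost $m$ arises only in $W^\circ$, where the concentration is already very small. We therefore switch off all later rounds there. Let $\chi\colon K\to[0,1]$ be an invariant Lipschitz function that is $0$ on a uniform neighborhood of $W^\circ$ and is $1$ off $W$. Let $\Theta_0,\dots,\Theta_{T-1}$ be independent copies of $\Theta$. Define $\Phi_T$ to be the inclusion $X^{(k)}\to X$, and then define
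\[
\Phi_t(x)=\bigl[\Theta_t(x),\,\Phi_{t+1}(\Theta_t(x))\bigr]_{\chi(x)}\qquad\text{for } t=T-1,\dots,0.
\]
We will show that $\Phi=\Phi_0$ is the required map. Put $\ell_t=m\lambda^{T-t}$, so that $\ell\leq\ell_0\leq2\ell$.

\begin{claim}\label{claim:speed}
The map $\Phi_t$ has speed $\ell_t$, and moves points at most $C\ell_t$ in $X$ and at most $C$ in $\C(S)$.
\end{claim}

\begin{proof}
We use downward induction on $t$; the number of steps is a constant. The bounds on displacement follow from Claim~\ref{claim:Theta} and Theorem~\ref{thm:combing}. Let $d(x,x')\leq1/\ell_t$. If $\chi$ vanishes at both points, then $\Phi_t$ agrees with $\Theta_t$ there, and $\Theta_t$ has speed $m\leq\ell_t$. Otherwise a shortest path from $x$ to $x'$ in $K$ misses $W^\circ$, so
\[
d(\Theta_t(x),\Theta_t(x'))\leq C\lambda/\ell_t=C/\ell_{t+1}.
\]
The images of these two points under $\Phi_{t+1}$ are then a bounded distance apart. Also $|\chi(x)-\chi(x')|\leq C/\ell_t$, and $\Phi_{t+1}$ moves points at most $C\ell_{t+1}$. Theorem~\ref{thm:combing} gives $d(\Phi_t(x),\Phi_t(x'))\leq C$.
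\end{proof}

\begin{claim}
The map $\Phi_0$ has concentration $\ell^{-\beta}$.
\end{claim}

\begin{proof}
Fix $x_0\in X^{(k)}$ and $p\in X$, and let $x_{t+1}=\Theta_t(x_t)$. We split the event $d(\Phi_0(x_0),p)\leq1$ according to the first time $t<T$, if there is one, at which $x_t\in W$.

Suppose this time is $t$. Then $\Phi_0(x_0)=\Phi_t(x_t)=\Phi_{t+1}^{u}(\Theta_t(x_t))$, where $u=\chi(x_t)$. Condition on all $\Theta_i$ with $i\neq t$. This fixes $x_0,\dots,x_t$, the number $u$, and the map $\Phi_{t+1}$. By Claims~\ref{claim:Theta} and~\ref{claim:speed} and Lemma~\ref{lem:count}, this case has probability at most $C\ell^k\lambda^{-\beta'}=C\ell^{-\beta}$.

Now suppose that none of $x_0,\dots,x_{T-1}$ lies in $W$, so $\Phi_0(x_0)=x_T$. For each $x\notin W$, fix a vertex $v$ with $t_v(x)\geq8\epsilon$, and let $\gamma(x)=\gamma_v$. Every $\theta_w(x)$ is $0$ or $1$. So the total exponent of $\tau_{\gamma(x)}$ in $\omega(x)$ is $r(x)N$, for an integer $r(x)\geq1$ that depends only on $x$.

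Let $N_t$, $\omega_t$ and $\Psi_t$ be the data defining $\Theta_t$. Put $y_t=\omega_t(x_t)\Psi_t(x_t)$, $\gamma_t=\gamma(x_t)$ and $r_t=r(x_t)$. Since $d(y_t,\omega_t(x_t)x_t)\leq C\lambda$, facts (P1) and (P4) give
\[
d_{\gamma_t}\bigl(y_t,\tau_{\gamma_t}^{r_tN_t}x_t\bigr)\leq C\lambda.
\]
In particular $d_{\gamma_t}(x_t,y_t)\geq m-C\lambda$. As $\ell$ is large, $x_0,y_0,\dots,x_T$ is an $(a,M)$-itinerary. By Lemma~\ref{lem:itinerary}(2), $d_{\gamma_t}(y_t,x_T)\leq C$. Thus $d(x_T,p)\leq1$ forces
\[
d_{\gamma_t}\bigl(p,\tau_{\gamma_t}^{r_tN_t}x_t\bigr)\leq C\lambda\qquad\text{for every } t<T.
\]
Given $\Theta_0,\dots,\Theta_{t-1}$, the $t$-th of these conditions holds for at most $C\lambda$ of the $m$ values of $N_t$, by (P4). So this case has probability at most $(C\lambda/m)^T\leq C\ell^{(1-T)/2}\leq C\ell^{-\beta}$.
\end{proof}

The last two claims show that $X$ is $k$-diffusive.
\end{proof}

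\section{Embedding hyperbolic groups}\label{sec:embedding}

For the rest of the paper, $\xi(S)\geq2$ and $k=h(S)$. A metric space $Z$ is \emph{doubling} if, for some $\alpha$ and all $s>0$ and $r\geq1$, each ball of radius $rs$ is covered by $Cr^\alpha$ balls of radius $s$. It has \emph{capacity dimension at most $k$} if, for all small $s$, it has an open cover with mesh at most $s$, multiplicity at most $k+1$, and Lebesgue number at least $s/C$.

Given $\Lambda>1$ and $Z$ of diameter at most $1$, let $\nu(z,z')$ be the largest integer $\nu$ with $d(z,z')\leq\Lambda^{-\nu}$, and let $\nu(z,z)=\infty$. On $Z\times\mathbb{Z}_{\geq0}$, define
\[
\Delta\bigl((z,l),(z',l')\bigr)=l+l'-2\min\{l,l',\nu(z,z')\}.
\]
We call this the \emph{hyperbolic cone} over $Z$. Up to quasi-isometry, it is a geodesic hyperbolic space with boundary $Z$, and it does not depend on $\Lambda$ \cite{BS,BuS}. If $Z$ is the boundary of an infinite hyperbolic group $\Gamma$ with a visual metric, then the cone is quasi-isometric to $\Gamma$. We will prove the following.

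\begin{theorem}\label{thm:cone}
If $Z$ is a compact doubling metric space of capacity dimension at most $h(S)$, then the hyperbolic cone over $Z$ stably embeds in $\mcg(S)$.
\end{theorem}

Rescale $Z$ to have diameter at most $1$. The embedding is built one level at a time, using the next lemma.

\begin{lemma}\label{lem:step}
There is an admissible $a$ so that, for every $E$, the following holds for all sufficiently large $\Lambda$. Let $0<s\leq1$, and let $f\colon Z\to X$ satisfy $d(f(z),f(z'))\leq1$ whenever $d(z,z')\leq s$. Then there is a map $y\colon Z\to X^{(k)}$ so that
\begin{enumerate}
\item $d_S(f(z),y(z))\leq a$ and $E\leq d(f(z),y(z))\leq\Lambda$ for all $z$;
\item $d(y(z),y(z'))\geq E$ whenever $s<d(z,z')\leq\Lambda s$;
\item $d(Q(y(z)),Q(y(z')))\leq1$ whenever $d(z,z')\leq s/\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
No constant in this proof depends on $s$ or $f$. Take a cover of $Z$ with mesh at most $s$, multiplicity at most $k+1$, and Lebesgue number at least $s/C$. After adjusting $C$, one exists for every $s\leq1$. For each point of a maximal $s/(2C)$-separated set, keep one member that contains the ball of radius $s/C$ about it, and discard the other members. The Lebesgue number is still comparable to $s$. Since $Z$ is doubling, at most $Cr^\alpha$ members now meet any ball of radius $rs$, for $r\geq1$.

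The nerve $\N$ of this cover is a finite complex of dimension at most $k$ and of bounded valence. Give its simplices unit size. The partition of unity obtained from the functions $\min\{s,d(\cdot,Z\setminus U)\}$ defines a map $\iota\colon Z\to\N$ with
\[
d(\iota(z),\iota(z'))\leq C\,d(z,z')/s\qquad\text{whenever } d(z,z')\leq s/C.
\]
If $\iota(z)$ lies in the interior of a simplex $e$, then $z$ belongs to every member spanning $e$. For each simplex $e$, choose a point $z_e$ common to these members, and put $p_e=f(z_e)$. If $e'$ is a face of $e$, then $d(p_e,p_{e'})\leq1$.

Let $\beta=2k+\alpha+1$. By Theorem~\ref{thm:diffusive}, we can apply Lemma~\ref{lem:extend} to $\N$ cell by cell, using the base point $p_e$ and a new independent random choice for each simplex $e$. We obtain a random map $\phi\colon\N\to X$ with speed $\ell$ and concentration $\ell^{-\beta}$. Its restriction to $e$ has reach $\ell$ about $p_e$, stays within $d_S$-distance $C$ of $p_e$, and depends only on the choices made for the faces of $e$.

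Each outcome $\phi$ has a straightening $\phi'\colon\N\to X^{(k)}$, which is $C\ell$-Lipschitz and within a constant $D$ of $\phi$. We will take $y=\phi'\circ\iota$. Choose an admissible constant $a$ with $d_S(f(z),y(z))\leq a$ for all outcomes. This determines $Q$. Since $Q$ is Lipschitz, there is a constant $C_1$ so that (3) and the upper bounds in (1) hold for all outcomes, provided $\Lambda=C_1\ell$. Given $\Lambda$, we define $\ell$ by this equation.

It remains to choose a good outcome. Let $E'=E+2D+1$, and consider the bad events
\begin{itemize}
\item $d(\phi(e),p_e)\leq E'$, for a simplex $e$;
\item $d(\phi(e),\phi(e'))\leq E'$, for disjoint simplices $e,e'$ with $d(z_e,z_{e'})\leq3\Lambda s$.
\end{itemize}
Each simplex has a $(1/\ell)$-net with at most $C\ell^k$ points, and the restrictions of $\phi$ to disjoint simplices are independent. So each bad event has probability at most $C\ell^{2k-\beta}=C\ell^{-\alpha-1}$, where $C$ now depends on $E$. Each simplex occurs in at most $C\Lambda^\alpha$ bad events and meets a bounded number of other simplices. Hence each bad event shares a random choice with at most $C\ell^\alpha$ others.

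The Lov\'asz local lemma \cite{EL} says that finitely many events can all be avoided if each has probability at most $q$, each is mutually independent of all but at most $J\geq 1$ of the others, and $4qJ\leq1$. This applies when $\ell$ is large. Choose an outcome that avoids all bad events.

Avoiding the events of the first kind gives the lower bound in (1). If $s<d(z,z')\leq\Lambda s$, then no member of the cover contains both points. The simplices $e$ and $e'$ whose interiors contain $\iota(z)$ and $\iota(z')$ are therefore disjoint, and $d(z_e,z_{e'})\leq3\Lambda s$. This gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Take $a$ from Lemma~\ref{lem:step}, and let $Q$, $R$ and $M$ be as in Section~\ref{sec:push}. By (P1), choose $E\geq M$ so that $d(x,x')\geq E$ implies $d_Y(x,x')>\max\{110a,2R+7B\}$ for some $Y$. Then fix $\Lambda$ as in Lemma~\ref{lem:step}. From now on, constants may depend on $\Lambda$.

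Let $x_0\colon Z\to X$ be a constant map. Given $x_j$, apply Lemma~\ref{lem:step} with $f=x_j$ and $s=\Lambda^{-j}$ to obtain $y_j$, and put $x_{j+1}=Q\circ y_j$. By part (3) of the lemma, the process continues, and
\begin{equation}\label{eq:close}
d(x_j(z),x_j(z'))\leq1\qquad\text{whenever } j\leq\nu(z,z').
\end{equation}
By part (1), the sequence $x_0(z),y_0(z),x_1(z),\dots$ is an $(a,M)$-itinerary for each $z$, and its steps have bounded length in $X$.

We claim that $(z,l)\mapsto x_l(z)$ is a stable embedding. Fix $(z,l)$ and $(z',l')$. Write $x_j,y_j$ for the itinerary of $z$ and $x_j',y_j'$ for that of $z'$. Let $\nu=\nu(z,z')$ and $i=\min\{l,l',\nu\}$, so $\Delta=l+l'-2i$. Traveling through level $i$ and using \eqref{eq:close} gives $d(x_l,x'_{l'})\leq C\Delta+1$. By (P1), it remains to prove that
\begin{equation}\label{eq:lower}
d_S(x_l,x'_{l'})\geq\Delta-C.
\end{equation}
We may assume $l'\leq l$.

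Suppose first that $l'\leq\nu+1$. Then $i\geq l'-1$, so $x'_{l'}$ is a bounded distance from $x_i$, and $\Delta\leq l-i+1$. Lemma~\ref{lem:itinerary}(1) gives \eqref{eq:lower}.

Now suppose that $l,l'>j$, where $j=\nu+1$. Since $\Lambda^{-j}<d(z,z')\leq\Lambda^{-j+1}$, Lemma~\ref{lem:step}(2) gives $d(y_j,y'_j)\geq E$. So some subsurface $Y$ has
\[
d_Y(y_j,y'_j)>\max\{110a,2R+7B\}.
\]
By \eqref{eq:close} and the definition of an itinerary, $y_j$ and $y'_j$ are both within $d_S$-distance $54a$ of $x_\nu$. Hence $Y$ is proper, and a geodesic from $y_j$ to $y'_j$ stays within $55a$ of $x_\nu$. By (P2), a boundary curve $c$ of $Y$ is within $60a$ of both $x_\nu$ and $x'_\nu$.

We can therefore apply Lemma~\ref{lem:itinerary}(2) to both itineraries, and conclude that $d_Y(x_l,x'_{l'})>B$. A geodesic from $x_l$ to $x'_{l'}$ then passes within $1$ of $c$. By Lemma~\ref{lem:itinerary}(1),
\[
d_S(x_l,x'_{l'})\geq d_S(x_l,c)+d_S(c,x'_{l'})-2\geq(l-\nu)+(l'-\nu)-120a-2.
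\]
This proves \eqref{eq:lower}. As $X$ is $G$-equivariantly quasi-isometric to $\mcg(S)$, the theorem follows.
\end{proof}

We conclude by deducing the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\Gamma$ is infinite. With a visual metric, $\partial\Gamma$ is compact and doubling \cite{BS}. By a theorem of Buyalo and Lebedeva, its capacity dimension equals its topological dimension \cite{BL}. Since $\Gamma$ is quasi-isometric to the hyperbolic cone over $\partial\Gamma$, Theorem~\ref{thm:cone} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Bestvina and Mess proved that $\cd\Gamma=\dim\partial\Gamma+1$ \cite{BeMe}. So $\cd\Gamma\leq h(S)+1$ is sufficient by Theorem~\ref{thm:main}. Conversely, Sauer proved that if a group of finite cohomological dimension coarsely embeds in a group $G$, then its cohomological dimension is at most $\cd G$ \cite{Sau}. By Harer \cite{Har}, $\cd G$ is $n-3$ if $g=0$, is $4g-5$ if $n=0$, and is $4g-4+n$ otherwise. This equals $h(S)+1$ in the first three cases of the theorem.
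\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:boundary}]
Every stable subset lies in one of the stable subsets defining the strata, and quasi-isometric embeddings of hyperbolic spaces induce quasisymmetric embeddings of their boundaries \cite{CH,BS}. By Theorem~\ref{thm:cone}, every compact doubling space of capacity dimension at most $h(S)$ therefore embeds quasisymmetrically in a stratum. Since $h(S)\geq1$, this includes the boundaries of Bourdon's groups, whose conformal dimensions are unbounded \cite{Bou}.

Now let $g=0$. Each stratum is the boundary of a hyperbolic space of bounded growth, so it is doubling \cite{BS}. It embeds quasisymmetrically in $\partial\C(S)$ \cite{CH}, which has capacity dimension at most $n-4$ \cite{BB}. Both properties pass to subspaces and are invariant under quasisymmetries \cite{BuS}, so they are also necessary.
\end{proof}

\end{document}
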